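\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Xt}{\widetilde{X}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
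\DeclareMathOperator{\dv}{div}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}

\title{A Torelli theorem up to isogeny at finite level.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{Abstract.}
\begin{abstract}
We prove that a curve is determined by the isogeny class of the Jacobian of a single \'etale cover, whose degree depends only on the genus and on one prime of good reduction.

Specifically, fix $g\geq 2$ and an odd unramified prime $\mathfrak{p}$ of a number field $K$. For every large prime $\ell$, two genus $g$ curves over $K$ with good reduction at $\mathfrak{p}$ are geometrically isomorphic as soon as their mod-$\ell$ homology covers have isogenous Jacobians.

As an application, a curve with good reduction outside $S$ is determined geometrically by its reductions at the primes of norm below a bound computable from $g$, $K$, and $S$.
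\end{abstract}

\tableofcontents

\section{Introduction.}

Torelli's theorem recovers a curve from its polarized Jacobian. Point counts and rational Galois representations see only the isogeny class of the Jacobian, and this does not recover the curve: in every genus there are families of pairs of distinct curves with isogenous Jacobians (see \cite[\S 3]{voloch}).

One expects the Jacobians of \'etale covers to supply what is missing. Sutherland--Voloch \cite{sutherland-voloch} made a conjecture of this kind over finite fields, and Voloch \cite{voloch} made one over $\mathbb{C}$. Both conjectures allow infinitely many covers. Voloch \cite[\S 2]{voloch} also raises the problem of using only finitely many covering groups in each genus, and points out that the known results do not reach it. Double covers do not suffice in genus $2$ \cite[\S 4]{voloch}.

In this paper we solve this finite-level problem for the curves with good reduction at any given odd unramified prime. One abelian covering group works for all of these curves at once, and the isogeny need not respect the group action or the polarizations.

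The basic result is Theorem \ref{local}, which concerns curves over the Witt vectors. Theorem \ref{global} is its form over number fields. Because the level does not depend on the curves, we can then separate \emph{isomorphism classes} of curves by a finite set of test primes, just as Faltings separates isogeny classes of abelian varieties. This is Theorem \ref{sturm}, and Corollary \ref{count} records the resulting count.

\subsection{Main theorems.}

Curves are smooth and projective, with geometrically connected fibres. Let $C$ be a curve of genus $g$ over a field and let $\ell$ be a prime different from the characteristic. Over an algebraic closure $C$ has a maximal connected abelian \'etale cover of exponent $\ell$, with group $(\Z/\ell)^{2g}$. We call it the \emph{mod-$\ell$ homology cover} and write $J_\ell(C)$ for its Jacobian. For a curve over a domain, $J_\ell(C)$ refers to the generic fibre. Thus $J_\ell(C)$ always lives over an algebraically closed field.

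\begin{thm}\label{local}
Fix $g\geq 2$ and a finite field $k$ of odd characteristic. All but finitely many primes $\ell$ have the property below, and arbitrarily large such $\ell$ can be computed from $g$ and $k$.
\begin{itemize}
\item If $C, C'$ are curves of genus $g$ over $W(k)$ and $J_\ell(C)$ is isogenous to $J_\ell(C')$, then $C\cong C'$ over $W(\kbar)$.
\end{itemize}
\end{thm}

\begin{thm}\label{global}
Fix $g\geq 2$, a number field $K$, and a prime $\mathfrak{p}\nmid 2$ of $K$ which is unramified over $\Q$. Outside a finite set depending only on $g$ and the norm of $\mathfrak{p}$, every prime $\ell$ has the property below.
\begin{itemize}
\item Two curves $C,C'/K$ of genus $g$ with good reduction at $\mathfrak{p}$ are isomorphic over $\Kbar$ if and only if $J_\ell(C)$ is isogenous to $J_\ell(C')$.
\end{itemize}
\end{thm}\noindent
No condition is imposed at the other primes. Once we also fix the primes of bad reduction, we get a finite criterion in which covers no longer appear.

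\begin{thm}\label{sturm}
From $g\geq 2$, a number field $K$, and a finite set $S$ of primes of $K$, one can compute an integer $B_{g,K,S}$ with the property below.
\begin{itemize}
\item Let $C,C'/K$ be curves of genus $g$ with good reduction outside $S$. If their reductions are geometrically isomorphic at each prime outside $S$ of norm at most $B_{g,K,S}$, then $C\cong C'$ over $\Kbar$.
\end{itemize}
\end{thm}

\begin{cor}\label{count}
From the same data one can compute an upper bound for the number of $K$-isomorphism classes of genus $g$ curves over $K$ with good reduction outside $S$.
\end{cor}

\subsection{Technique.}

We sketch the proof of Theorem \ref{local}. Let $X,X'$ be the special fibres and $J,J'$ their Jacobians. The de Rham cohomology of the homology cover has one summand for each $L\in J[\ell]$, and Frobenius sends the summand of $L$ to that of $L^p$. An isogeny therefore gives, modulo $p$, a sequence of linear maps
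\[
H^0(\omega_X\otimes L^{p^i})\oplus H^1(L^{p^i})\longrightarrow H^0(\omega_{X'}\otimes L'^{p^i})\oplus H^1(L'^{p^i}),\qquad i\geq 0,
\]
each of which determines the next. We call such a sequence a \emph{ladder}.

Letting $\ell\to\infty$, we obtain a ladder at the generic point of an abelian subvariety of $J\times J'$. Its $i$-th term is a rational map between pullbacks of Picard bundles. Passing from $i$ to $i+1$ multiplies the poles of this map by at most $p$, whereas it multiplies the degrees of the bundles by $p^2$. So for large $i$ the poles are negligible. From this we deduce that $X\cong X'$, that the maps are scalars, and that $C\equiv C'$ modulo $p^2$.

If $C$ and $C'$ first differed modulo $p^{m+1}$, the isogeny would give a ladder with an inhomogeneous term, and the same comparison of degrees excludes this. The inhomogeneous equation does not involve $m$. So the conditions on $\ell$ only involve the finitely many curves over $W_2(k)$, which is the source of the uniformity.

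Several of the ingredients have antecedents. Comparing the Hodge filtration with the centralizer of Frobenius is the method of Lawrence--Venkatesh \cite{lawrence-venkatesh}, and Lawrence--Sawin \cite{lawrence-sawin} apply it to twists by torsion characters. The study of general cyclic covers in characteristic $p$ is due to Raynaud \cite{raynaud}, and Tamagawa \cite{tamagawa} used it to prove an infinitesimal Torelli theorem for their Prym varieties. Iterating Frobenius pullback and passage to the associated graded, while tracking degrees, is familiar from the Higgs--de Rham flows of Lan--Sheng--Zuo \cite{lan-sheng-zuo}. We bound slopes of Picard bundles by the method of Ein--Lazarsfeld \cite{ein-lazarsfeld}, and Lemma \ref{contracts} is a calculation with Mukai's transform \cite{mukai}. Finally, as in Alp\"oge's \cite[Lemma 5.8]{alpoge}, we make a level computable by a search whose termination is proved by compactness.

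\subsection{Remarks.}

The closest earlier reconstruction theorem is that of Booher--Voloch \cite{booher-voloch}, which rests on a theorem of Zilber \cite{zilber}. It recovers a curve over a finite field, up to Frobenius twist, from the $L$-functions of the Hilbert class fields of all its constant extensions. It thus uses infinitely many covers, together with a matching of their characters. Mochizuki \cite{mochizuki} recovers a $p$-adic hyperbolic curve from its arithmetic fundamental group, which is much more than an isogeny class. Marcucci--Naranjo--Pirola \cite{mnp} need no covers, but treat only the generic points of subvarieties of small codimension in moduli.

The existence of some bound in Theorem \ref{sturm} follows from the Shafarevich conjecture, proved by Faltings \cite{faltings}. Computing a bound that way requires a bound on the heights of the curves. Height bounds are known for hyperelliptic curves \cite{von-kanel} and for cyclic covers of $\mathbb{P}^1$ of prime degree \cite{de-jong-remond}, but in general they would imply the effective Mordell conjecture. We neither use nor obtain a height bound.

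Two limitations should be stated. Our level depends on $k$ as well as on $g$, and we do not prove that a level depending on $g$ alone exists. Also, we can compute primes $\ell$ that work, but we do not bound the largest prime that fails.

\section{Results from the literature.}

Until the end of Section \ref{local section}, $p$ is an odd prime, $\kbar=\overline{\F}_p$, and $W=W(\kbar)$. The letters $X,X'$ denote curves of genus $g\geq 2$ over $\kbar$, and $\Xt,\Xt'$ denote liftings of them to $W/p^2$. Objects attached to $X'$ carry a prime. We write $F$ for absolute Frobenius, $\Fr$ for relative Frobenius, and $\equiv$ for numerical equivalence of divisor classes.

\subsection{Picard bundles.}

Let $J=\Pic^0(X)$, with theta class $\theta$. Fix $x_0\in X$. Let $\cP$ be the Poincar\'e bundle on $X\times J$, trivialized along $x_0\times J$, and let $\pi$ be the projection to $J$. Put
\[
\cG=\pi_*(\omega_X\otimes\cP),\qquad \cE=R^1\pi_*\cP .
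\]
On $J-\{0\}$ these are vector bundles of rank $g-1$. Their first Chern classes are $-\theta$ and $\theta$ \cite{mattuck}, and $\cE=([-1]^*\cG)^\vee$ there by Serre duality. Their fibres at a nontrivial $L$ are
\[
G(L)=H^0(\omega_X\otimes L),\qquad E(L)=H^1(L).
\]
Put $V(L)=G(L)\oplus E(L)$. A class $\xi\in H^1(X,T_X)$ maps $G(L)$ to $E(L)$ by cup product. We regard it as an endomorphism $\xi$ of $V(L)$ which kills $E(L)$.

\subsection{The Deligne--Illusie isomorphism.}

\begin{thm}[Deligne--Illusie {\cite[\S\S 2--3]{deligne-illusie}}]\label{DI}
The lifting $\Xt$ determines an isomorphism
\[
\cO_{X^{(p)}}\oplus\omega_{X^{(p)}}[-1]\cong \Fr_*\Omega^\bullet_X
\]
in the derived category of $X^{(p)}$, compatibly with \'etale covers. Changing the lifting by $\eta\in H^1(X,T_X)$ precomposes this isomorphism with $1+\eta^{(p)}$.
\end{thm}\noindent
The sign convention for differences of liftings will play no role.

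Let $\Omega\supseteq\kbar$ be algebraically closed and let $L\in J(\Omega)$, with $L^p$ nontrivial. Let $H(L)$ be the first de Rham cohomology of $L^p=\Fr^*L^{(p)}$ with its canonical connection. Tensoring the isomorphism of Theorem \ref{DI} with $L^{(p)}$ gives a $p$-linear bijection
\[
\Phi:V(L)\longrightarrow H(L).
\]
Changing the lifting by $\eta$ replaces $\Phi$ by $\Phi\circ(1+\eta)$. Since $H^0(L^p)=H^1(\omega_X\otimes L^p)=0$, the Hodge filtration is an exact sequence
\[
0\longrightarrow G(L^p)\longrightarrow H(L)\longrightarrow E(L^p)\longrightarrow 0.
\]
Performing the same construction with $\cP$ gives an exact sequence of vector bundles on $J-J[p]$:
\begin{equation}\label{sequence}
0\longrightarrow [p]^*\cG\longrightarrow F^*(\cG\oplus\cE)\longrightarrow[p]^*\cE\longrightarrow 0.
\end{equation}
The construction uses $L$ only through $L^{(p)}$. Hence (\ref{sequence}) is the pullback along $\Fr:J\to J^{(p)}$ of the sequence obtained from the Poincar\'e bundle of $X^{(p)}$.

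\subsection{Crystalline cohomology.}

\begin{thm}[see \cite{berthelot-ogus, fontaine-messing, messing}]\label{crystalline}
Let $D$ be a curve over $W$. The free $W$-module $M=H^1_{\mathrm{dR}}(D/W)$, with its semilinear Frobenius $\varphi$, depends only on the special fibre of $D$. Write $M=\Fil\oplus M^-$, where $\Fil=H^0(\omega_D)$.
\begin{enumerate}
\item We have $\varphi(\Fil)\subseteq pM$. The map $\Fil\oplus M/\Fil\to M/p$ given by $(u,v)\mapsto \varphi(u)/p+\varphi(v)$ reduces to the Deligne--Illusie isomorphism on $H^1$ for $D\bmod p^2$.
\item Let $D'$ be a second lifting of the special fibre. Suppose it agrees with $D$ modulo $p^m$, $m\geq 1$, and differs from it by the class $\xi$ modulo $p^{m+1}$. Then $\Fil'$ is the graph of $p^m\widetilde{\xi}$, where $\widetilde{\xi}:\Fil\to M^-$ lifts cup product with $\xi$.
\end{enumerate}
Homomorphisms between Jacobians of curves over $W$ induce maps respecting $\varphi$ and $\Fil$.
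\end{thm}

\subsection{Two results of Faltings.}

\begin{thm}[Faltings \cite{faltings}; see also \cite{deligne}]\label{faltings}
Let $K$ be a number field and $\ell$ a prime.
\begin{enumerate}
\item Two abelian varieties over $K$ whose $\ell$-adic representations have the same character are isogenous.
\item Given $N$ and a finite set of primes $S_1$, one can compute a finite set of primes $T$, disjoint from $S_1$, as follows. For each continuous $\tau:\Gal(\Kbar/K)\to\GL_N(\Z_\ell)$ unramified outside $S_1$, the image of $\tau$ lies in the $\Z_\ell$-span of the images of the Frobenius elements above $T$.
\end{enumerate}
\end{thm}

\section{Two lemmas on Picard bundles.}

\subsection{Slopes.}

Let $Y$ be an abelian variety of dimension $g$ with an ample class $h$. Define the degree of a divisor class $c$ by
\[
\deg c=g\cdot\frac{c\cdot h^{g-1}}{h^g}.
\]
This defines degrees and slopes of torsion-free sheaves. For this purpose closed subsets of codimension at least $2$ may be discarded.

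\begin{lem}\label{slopes}
Let $\alpha:Y\to J$ be an isogeny with $\alpha^*\theta\equiv\delta h$.
\begin{enumerate}
\item Nonzero subsheaves of $\alpha^*\cG$ have slope at most $-\delta$, and nonzero torsion-free quotients have slope at least $-2\delta$. For $\alpha^*\cE$ the corresponding bounds are $2\delta$ and $\delta$. After pullback by $F$ the same bounds hold, multiplied by $p$.
\item A rational endomorphism of $\alpha^*\cG$ whose poles are bounded by an effective divisor $P$ with $\deg P<\delta$ is a scalar.
\end{enumerate}
\end{lem}

\begin{proof}
For $N\in J$ define $\iota_N:X\to J$ by $t\mapsto N(t-x_0)$, and suppose that its image avoids $0$. This says that the line bundle $Q=\omega_X\otimes N(-x_0)$ has $h^1=0$, and so $h^0=g-2$. On $X\times X$ we have
\[
\mathrm{pr}_1^*\omega_X\otimes(1\times\iota_N)^*\cP=(Q\boxtimes\cO(-x_0))(\Delta).
\]
Restricting to the diagonal $\Delta$ and pushing forward to the second factor gives
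\begin{equation}\label{abel}
0\longrightarrow\cO(-x_0)^{\oplus(g-2)}\longrightarrow\iota_N^*\cG\longrightarrow N(-2x_0)\longrightarrow 0.
\end{equation}
The fibre at $t$ of the subbundle consists of the sections in $G(\iota_N(t))$ which vanish at $t$.

Let $T$ be the normalization of a reduced irreducible component of $X\times_{\iota_N,J,\alpha}Y$, and let $e$ be its degree over $X$. Every divisor class on $Y$ is rationally a pullback from $J$, and $\iota_N(X)$ has class $\theta^{g-1}/(g-1)!$. The projection formula therefore gives
\begin{equation}\label{degree}
T\cdot c=\frac{e}{\delta}\deg c
\end{equation}
for all $c$. By (\ref{abel}), $\alpha^*\cG|_T$ is an extension of a line bundle of degree $-2e$ by a sum of line bundles of degree $-e$.

A saturated subsheaf of $\alpha^*\cG$ is a subbundle outside a set of codimension at least $2$, and for general $N$ the curve $T$ avoids that set. On $T$, subbundles have slope at most $-e$ and quotient bundles have slope at least $-2e$. Now (\ref{degree}) gives the bounds for $\alpha^*\cG$. Dualizing and replacing $\alpha$ by $-\alpha$ gives those for $\alpha^*\cE$. Pulling back (\ref{abel}) by $F$ gives the last assertion of (1).

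For (2), restrict the endomorphism to $T$. The induced map from the subbundle in (\ref{abel}) to the quotient twisted by $P$ vanishes, since $-e>-2e+(e/\delta)\deg P$. Fix a general $y\in Y$ and put $L=\alpha(y)$. For all but finitely many $t$ we may take $N=L(x_0-t)$, with $T$ passing through $(t,y)$. So the endomorphism of $G(L)$ preserves the sections vanishing at $t$. In other words evaluation at $t$ is an eigenvector of its transpose. Infinitely many $t$ share one eigenvalue, and evaluations at infinitely many points span $G(L)^\vee$. Hence the endomorphism is a scalar.
\end{proof}

\subsection{Cup products.}

\begin{lem}\label{cup}
If $\xi\in H^1(X,T_X)$ acts by zero on $V(L)$ for a generic point $L$ of $J$, then $\xi=0$.
\end{lem}

\begin{proof}
The map $\xi:\cG\to\cE$ vanishes on all of $J-\{0\}$. View $\xi$ as a linear form on $H^0(\omega_X^2)$. It then kills $G(L)\cdot G(L^{-1})$ for every nontrivial $L$.

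A general quadratic differential has reduced divisor. Split this divisor as $D_1+D_2$ with both parts of degree $2g-2$. We may assume that $D_1$ is not canonical: if it is, exchange one of its points for a point of $D_2$. The differential then lies in $G(L)\cdot G(L^{-1})$ for the nontrivial bundle $L=\omega_X^{-1}(D_1)$. So $\xi$ vanishes on a dense subset of $H^0(\omega_X^2)$.
\end{proof}

\section{Ladders at a generic point.}

\subsection{The statement.}

Let $\Omega\supseteq\kbar$ be algebraically closed. Let $L\in J(\Omega)$ and $L'\in J'(\Omega)$ be such that all $L_i=L^{p^i}$ and $L'_i=L'^{p^i}$ are nontrivial.

\begin{defn}
A \emph{ladder} from $L$ to $L'$ is a sequence of $\Omega$-linear maps
\[
w_i=B_i\oplus A_i:\ G(L_i)\oplus E(L_i)\longrightarrow G(L_i')\oplus E(L_i'),\qquad i\geq 0,
\]
such that the linear map
\[
z_i=\Phi'\circ w_i\circ\Phi^{-1}:H(L_i)\longrightarrow H(L_i')
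\]
respects the Hodge filtrations and induces $w_{i+1}$ on the associated gradeds.

When $\Xt'=\Xt$ and $L'=L$, and for $\xi\in H^1(X,T_X)$ and $t\in\Omega$, a \emph{$(\xi,t)$-ladder on $L$} is defined in the same way with
\[
z_i=\Phi\circ(w_i+t^{p^i}\xi)\circ\Phi^{-1}.
\]
\end{defn}\noindent
In a ladder, if one term vanishes then so do all later terms. In a ladder from $L$ to itself, that is, a $(0,0)$-ladder, if $w_i$ is the scalar $\lambda$ then $z_i$ and $w_{i+1}$ are the scalar $\lambda^p$.

\begin{prop}\label{generic}
\leavevmode
\begin{enumerate}
\item Let $Y\subseteq J\times J'$ be an abelian subvariety whose projections $a:Y\to J$ and $b:Y\to J'$ are surjective. Let $(L,L')\in Y(\Omega)$ be generic over $\kbar$. If there is a ladder from $L$ to $L'$ with no zero term, then there is an isomorphism $f:\Xt\to\Xt'$ with $a=f^*\circ b$.
\item Let $L\in J(\Omega)$ be generic over $\kbar$. For every $(\xi,t)$-ladder on $L$ we have $t\xi=0$, and $w_i$ is a scalar for all large $i$.
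\end{enumerate}
\end{prop}

The proof occupies the rest of this section. In case (2) we take $Y$ to be the diagonal. Put
\[
\cG_i=(p^ia)^*\cG,\qquad \cE_i=(p^ia)^*\cE,\qquad \cV_i=\cG_i\oplus\cE_i,
\]
and define $\cG_i',\cE_i',\cV_i'$ using $b$. Kernels of $p^ia$ and $p^ib$ have codimension $g\geq 2$. So outside codimension $2$ the sequence (\ref{sequence}) gives exact sequences of bundles
\begin{equation}\label{step}
0\longrightarrow\cG_{i+1}\longrightarrow F^*\cV_i\longrightarrow\cE_{i+1}\longrightarrow 0,
\end{equation}
and similarly for $X'$. In these terms $z_i$ is $F^*w_i$, or $F^*(w_i+t^{p^i}\xi)$ in case (2).

\subsection{Growth of poles.}

Call a ladder or a $(\xi,t)$-ladder \emph{rational} if there is an effective divisor $P$ on $Y$ with the following property. For all large $i$, the maps $w_i$ and $z_i$ are defined over $\kbar(Y)$ and have poles bounded by $p^iP$ and $p^{i+1}P$ respectively.

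\begin{lem}\label{poles}
Every ladder has the form $w_i=\sum_j\lambda_j^{p^i}w_{i,j}$, with $\lambda_j\in\Omega$ and finitely many rational ladders $(w_{i,j})_i$. Every $(\xi,t)$-ladder has this form with rational $(\xi,t_j)$-ladders and $t=\sum_j\lambda_jt_j$.
\end{lem}

\begin{proof}
We treat both cases together, omitting $t$ in the first. Choose bases over $\kbar(Y)$ adapted to the Hodge filtrations. Given any $(w_0,t)$, define $w_{i+1}$ recursively as the block diagonal part of $z_i$. By induction the entries of $z_i$ are $\kbar(Y)$-linear forms in the $p^{i+1}$-th powers of the coordinates of $(w_0,t)$. We obtain a ladder exactly when one off-diagonal block of every $z_i$ vanishes. After extracting roots, these are linear equations in $(w_0,t)$ over the perfect closure of $\kbar(Y)$. So the space of solutions has a basis defined over that perfect closure.

Take a member of this basis. For some $i$, both $w_i$ and $t^{p^i}$ are defined over $\kbar(Y)$. Choose $P$ so that their poles are bounded by $p^iP$. Then $z_i$ has poles bounded by $p^{i+1}P$. The same holds for $w_{i+1}$, because (\ref{step}) is a sequence of bundles in codimension $1$, and it clearly holds for $t^{p^{i+1}}$. The lemma follows by induction.
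\end{proof}

In the next two subsections we are in case (1). By Lemma \ref{poles} there is then a \emph{rational} ladder with no zero term, and we fix one. Our aim is to prove:
\begin{equation}\label{aim}
\text{$a$ is an isogeny, and $a=f^*\circ b$ for some isomorphism $f:X\to X'$.}
\end{equation}

\subsection{The special fibre when $g\geq 3$.}

Put $\cL=(1\times a)^*\cP$ and $\cL'=(1\times b)^*\cP'$. These are families of line bundles on $Y$, classified by maps $\widehat{a}:X\to\widehat{Y}$ and $\widehat{b}:X'\to\widehat{Y}$ to the dual abelian variety. Both maps are finite, since $a$ and $b$ are surjective. Define
\[
s:X\times X'\longrightarrow\widehat{Y},\qquad s(x,x')=\widehat{b}(x')-\widehat{a}(x).
\]

\begin{lem}\label{contracts}
The map $s$ is not finite.
\end{lem}

\begin{proof}
We may assume that $A_i\neq 0$ for infinitely many $i$. Otherwise the transposes of the $B_i$ are nonzero maps of the same shape, with $(a,b)$ replaced by $(-b,-a)$, and the argument below applies to them.

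In this proof $\cE$ denotes the coherent sheaf $R^1\pi_*\cP$ on all of $J$. We have $\cE=R\pi_*\cP[1]$, so $\cE$ has a two-term locally free resolution. It is locally free outside codimension $g\geq 3$. Therefore it is reflexive, as are its flat pullbacks. The same holds for $\cE'$.

Fix an ample line bundle $\cN$ on $Y$ and an integer $r\geq 1$. For large $n=p^i$ the bundle $[n]^*\cN\otimes\cO(-n[r]^*P)$ is ample, so it has a nonzero section. Multiply $[r]^*A_i$ by this section. By reflexivity we get a nonzero map of sheaves on all of $Y$,
\[
[n]^*(ra)^*\cE\longrightarrow[n]^*\big((rb)^*\cE'\otimes\cN\big).
\]
The bundle $[n]_*\cO_Y$ is translation invariant, so it is a successive extension of line bundles in $\Pic^0(Y)$ \cite{mukai-homogeneous}. By adjunction and the projection formula there is therefore a $\beta\in\Pic^0(Y)$, depending on $r$, with
\[
\Hom\big((ra)^*\cE,(rb)^*\cE'\otimes\cN\otimes\beta\big)\neq 0.
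\]
By flat base change, relative Serre duality on $X$, and the K\"unneth formula, this group is
\begin{equation}\label{H1}
H^1\big(X\times X'\times Y,\ \omega_X\otimes\cL^{-r}\otimes\cL'^{r}\otimes\cN\otimes\beta\big).
\end{equation}

Let $\phi_\cN:Y\to\widehat{Y}$ be the polarization. Choose an isogeny $\psi:\widehat{Y}\to Y$ with $\phi_\cN\psi=[m]$, and take $r=mr'$. Write $\beta=\phi_\cN(y_0)$ and put $q=r'\psi s+y_0:X\times X'\to Y$. The family $\cL^{-r}\otimes\cL'^r\otimes\beta$ is classified by $\phi_\cN\circ q$, so it equals
\[
(q+\mathrm{pr}_Y)^*\cN\otimes q^*\cN^{-1}\otimes\cN^{-1}.
\]
Make the change of variables $y\mapsto y+q(x,x')$. Since $\cN$ has no higher cohomology, (\ref{H1}) becomes
\[
H^1(X\times X',\omega_X\otimes q^*\cN^{-1})\otimes H^0(Y,\cN).
\]
By Serre duality we conclude that $H^1(X\times X',\omega_{X'}\otimes q^*\cN)\neq 0$ for every $r'\geq 1$.

Now $q^*\cN\equiv r'^2(\psi s)^*\cN$. If $s$ were finite then $(\psi s)^*\cN$ would be ample. Fujita's theorem \cite{fujita} says that a fixed sheaf has no higher cohomology after twisting by a large power of an ample bundle and by an arbitrary nef bundle. So this $H^1$ would vanish for large $r'$, a contradiction.
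\end{proof}

\begin{proof}[Proof of (\ref{aim}) for $g\geq 3$.]
A curve contracted by $s$ dominates both factors, because $\widehat{a}$ and $\widehat{b}$ are finite. So $\widehat{b}(X')$ is a translate of $\widehat{a}(X)$. Let $X_0$ be the normalization of $\widehat{a}(X)$, with Jacobian $(J_0,\theta_0)$. We obtain finite maps $u:X\to X_0$ and $u':X'\to X_0$, of degrees $\delta$ and $\delta'$ say. Pullback along $X_0\to\widehat{Y}$ defines $\epsilon:Y=\Pic^0(\widehat{Y})\to J_0$, and
\[
a=u^*\circ\epsilon,\qquad b=u'^*\circ\epsilon.
\]
As $a$ is surjective, $X_0$ has genus at least $g$. By Riemann--Hurwitz its genus is $g$, and $u,u'$ are purely inseparable. As $(a,b)$ is injective, $\epsilon$, $a$, and $b$ are isogenies. With $h=\epsilon^*\theta_0$ we have $a^*\theta\equiv\delta h$ and $b^*\theta'\equiv\delta'h$. It suffices to prove $\delta=\delta'$. Indeed both function fields are then $\kbar(X_0)^{1/\delta}$, and this gives $f$ with $u'f=u$.

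We first show that $A_i$ and $B_i$ are both nonzero for large $i$. We have $\rk w_{i+1}\leq\rk z_i=\rk w_i$, so these ranks are eventually equal. From then on $\ker w_{i+1}$ and $\im w_{i+1}$ are the associated gradeds of $\ker z_i$ and $\im z_i$. Identify subspaces of generic fibres with saturated subsheaves. Passing to the associated graded and saturating does not lower the degree, so
\[
\deg\ker w_{i+1}\geq p\deg\ker w_i,\qquad \deg\im w_{i+1}\geq p\deg\im w_i.
\]
Thus both degrees are at least $-O(p^i)$.

If $A_i=0$, then $\im w_i$ is a nonzero subsheaf of $\cG_i'$. Its degree is at most $-\delta'p^{2i}$ by Lemma \ref{slopes}. If $B_i=0$, then $\ker w_i=\cG_i\oplus\ker A_i$. Since $\deg\cV_i=0$, its degree is $-\deg(\cE_i/\ker A_i)\leq-\delta p^{2i}$. Both are impossible for large $i$.

Now apply Lemma \ref{slopes} to the images of the nonzero maps $B_i:\cG_i\to\cG_i'(p^iP)$ and $A_i:\cE_i\to\cE_i'(p^iP)$. We get
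\[
-2\delta p^{2i}\leq-\delta'p^{2i}+p^i\deg P,\qquad \delta p^{2i}\leq 2\delta'p^{2i}+p^i\deg P.
\]
Hence $1/2\leq\delta/\delta'\leq 2$. This ratio is a power of $p\geq 3$, so it is $1$.
\end{proof}

\subsection{The special fibre when $g=2$.}

\begin{proof}[Proof of (\ref{aim}) for $g=2$.]
Here $\cG$ and $\cE$ extend from $J-\{0\}$ to line bundles on $J$. Let $\Ver:J^{(p)}\to J$ be pullback along $X\to X^{(p)}$, so that $\Ver^*\theta\equiv p\theta^{(p)}$. The surjection in (\ref{sequence}) comes from a map
\[
(c,d):\cG^{(p)}\oplus\cE^{(p)}\longrightarrow\Ver^*\cE
\]
on $J^{(p)}$ which is surjective outside $\ker\Ver$. Its components are sections of ample line bundles, of classes $(p+1)\theta^{(p)}$ and $(p-1)\theta^{(p)}$. Their common zero scheme $Z$ is finite. So both sections are nonzero, their divisors share no component, and $Z$ has length $2(p^2-1)$.

Put $a_1=\Fr\circ a$ and $b_1=\Fr\circ b$. Let $c_i,d_i$ be the pullbacks of $c,d$ along $p^ia_1$, and define $c_i',d_i'$ using $b_1$. The ladder condition gives
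\begin{equation}\label{two}
c_i'B_i^p=A_{i+1}c_i,\qquad d_i'A_i^p=A_{i+1}d_i.
\end{equation}
So $A_i$ and $B_i$ are both nonzero. Effective divisors on $Y$ are nef, so the bounds on their poles show that both classes $\pm p^{2i}(a^*\theta-b^*\theta')+p^iP$ are nef for large $i$. Hence $a^*\theta\equiv b^*\theta'$. The sum of these classes is ample, so $a$ and $b$ are isogenies. We measure degrees using $h=a^*\theta$.

Let $R=\dv(c_0/d_0)-\dv(c_0'/d_0')$, a divisor of degree $0$. By (\ref{two}),
\[
[p^i]^*R=p\,(\dv B_i-\dv A_i).
\]
The divisors of $A_i$ and $B_i$ have degree $0$, so the polar part of the right side has degree $O(p^i)$. The polar part of the left side has $p^{2i}$ times the degree of the polar part of $R$. Hence $R=0$. It follows that $\dv c_0=\dv c_0'$ and $\dv d_0=\dv d_0'$, and so $a_1^{-1}(Z)=b_1^{-1}(Z')$ as schemes.

Therefore $Z$ is stable under translation by the finite group scheme $N=a_1(\ker b_1)$. The action is free, so the order of $N$ divides $2(p^2-1)$. But $Z$ is nonempty and supported on $p$-torsion points, so the order of $N$ is a power of $p$. Thus $N$ is trivial.

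By symmetry $\ker a_1=\ker b_1$. Since $a_1=a^{(p)}\circ\Fr$ and $b_1=b^{(p)}\circ\Fr$, we get $\ker a=\ker b$. So $a=j\circ b$ for an isomorphism $j:J'\to J$ respecting the principal polarizations. Both curves are hyperelliptic, so Torelli's theorem gives $j=f^*$.
\end{proof}

\subsection{Proof of Proposition \ref{generic}.}

\begin{proof}
In case (1) use (\ref{aim}) to identify $X'$ with $X$. In both cases $a=b$ is now an isogeny, and we take $h=a^*\theta$. We claim that, for any rational ladder or rational $(\xi,t)$-ladder, $z_i$ is a scalar for all large $i$.

For large $i$ we have $p^{i+1}\deg P<p^{2i+2}$, so $B_{i+1}$ is a scalar $\lambda$ by Lemma \ref{slopes}(2). Then $z_i-\lambda$ kills $\cG_{i+1}$. By (\ref{step}) it factors through a map
\[
\cE_{i+1}\longrightarrow (F^*\cV_i)(p^{i+1}P).
\]
If this map were nonzero, Lemma \ref{slopes}(1) would give
\[
p^{2i+2}\leq 2p^{2i+1}+p^{i+1}\deg P.
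\]
Since $p\geq 3$, this fails for large $i$. So $z_i=\lambda$, as claimed.

In case (1), let $\eta$ be the difference of the two liftings of $X$, so that $\Phi'=\Phi\circ(1+\eta)$. Apply the claim to our fixed rational ladder. For large $i$ the map $(1+\eta)w_i$ is a scalar $\mu$, so $w_i=\mu(1-\eta)$. As $w_i$ is nonzero and block diagonal, $\eta$ acts by zero on $V(L_i)$. Lemma \ref{cup} gives $\eta=0$, so $f$ lifts to an isomorphism $\Xt\to\Xt'$.

In case (2), Lemma \ref{poles} reduces us to rational $(\xi,t)$-ladders. By the claim, $w_i+t^{p^i}\xi$ is a scalar for large $i$. Comparing blocks, $w_i$ is a scalar and $t^{p^i}\xi$ acts by zero on $V(L_i)$. Lemma \ref{cup} gives $t\xi=0$.
\end{proof}

\section{Ladders at torsion points.}

\subsection{Specialization.}

Let $L,L'$ have prime order $\ell\neq p$, and let $r$ be the order of $p$ modulo $\ell$. Then $L_{i+r}=L_i$ and $L'_{i+r}=L'_i$. Call a ladder or $(\xi,1)$-ladder over $\kbar$ \emph{periodic} if $w_{i+r}=w_i$ for all $i$. A nonzero periodic ladder has no zero term. If a periodic ladder from $L$ to itself has one scalar term, then $w_i=\lambda^{p^i}$ for all $i$, with $\lambda\in\F_{p^r}$. We then call the ladder \emph{scalar}.

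\begin{prop}\label{torsion}
Fix $\Xt$, $\Xt'$, and a finite set $\Xi\subseteq H^1(X,T_X)-\{0\}$. There are proper closed subsets $Z\subset J$ and $Z'\subset J'$, containing the origins, such that the statements below hold for all primes $\ell\neq p$, all $L\in J[\ell]-Z$, and all $L'\in J'[\ell]-Z'$.
\begin{itemize}
\item[(a)] If for each $c\in(\Z/\ell)^\times$ there is a nonzero periodic ladder from $L^c$ to $L'^c$, then there is an isomorphism $f:\Xt\to\Xt'$ with $f^*L'=L$.
\item[(b)] Every periodic ladder from $L$ to itself is scalar, and for $\xi\in\Xi$ there is no periodic $(\xi,1)$-ladder on $L$.
\end{itemize}
\end{prop}

\begin{proof}
It suffices to treat (a) and (b) separately. Since $\kbar$ is countable, there are proper closed subsets $0\in Z_1\subseteq Z_2\subseteq\cdots$ of $J$ such that every proper closed subset lies in one of them. Choose $Z_n'\subset J'$ in the same way.

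Fix a nonprincipal ultrafilter on the indices $n$, and let $\Omega$ be the corresponding ultrapower of $\kbar$. A sequence of $\kbar$-points of a variety defines an $\Omega$-point. The fibre of a vector bundle at that point is the ultraproduct of the fibres, compatibly with maps of bundles and with $F$. By (\ref{sequence}), a sequence of ladders therefore defines a ladder over $\Omega$, term by term. The same holds for $(\xi,1)$-ladders. A term of the limit is zero, or scalar, only if the corresponding term is so for almost all $n$.

Suppose (b) fails for some point outside $Z_n$, for every $n$. These points define a generic point of $J$. As $\Xi$ is finite, that point carries either a $(0,0)$-ladder with no scalar term or a $(\xi,1)$-ladder with $\xi\in\Xi$. Both contradict Proposition \ref{generic}(2).

Suppose (a) fails for some pair $y_n\in(J-Z_n)\times(J'-Z_n')$ of order $\ell_n$, for every $n$. Then $\ell_n\to\infty$. Let $\Lambda_n$ be the group generated by $y_n$. The ultraproduct $\Lambda\subseteq(J\times J')(\Omega)$ of the $\Lambda_n$ is a divisible group. Its Zariski closure is therefore connected, and so is an abelian subvariety. Like every abelian subvariety, it comes from some $Y\subseteq J\times J'$ over $\kbar$. Both coordinates of the point $(y_n)_n$ are generic, so $Y$ surjects onto $J$ and $J'$.

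Exhaust the proper closed subsets of $Y$ by an increasing sequence $0\in Y_1\subseteq Y_2\subseteq\cdots$. For each $j$, almost all $\Lambda_n$ lie in $Y$ but not in $Y_j$. Choose an element of $\Lambda_n$ avoiding $Y_j$ for the largest possible $j\leq n$. These elements define a generic point of $Y$. By the hypothesis of (a), it carries a ladder with no zero term. Proposition \ref{generic}(1) now gives $f:\Xt\to\Xt'$ with $a=f^*\circ b$. Since $y_n\in Y$ for almost all $n$, the conclusion of (a) holds for those $y_n$, a contradiction.
\end{proof}

\subsection{Choice of the level.}

Fix $g$ and a finite field $k\subset\kbar$. There are finitely many curves of genus $g$ over $W_2(k)$. Choose a finite extension $k_1/k$ over which all geometric isomorphisms between genus $g$ curves over $k$ are defined. For $X$ coming from $k$, we take $\Xi$ to be the finite set $H^1(X_{k_1},T)-\{0\}$.

\begin{defn}
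A prime $\ell\neq p$ is \emph{separating} for $(g,k)$ if the following is true for each ordered pair of genus $g$ curves over $W_2(k)$. There are sets $U\subseteq J[\ell]-\{0\}$ and $U'\subseteq J'[\ell]-\{0\}$, each of size at least $\frac{2}{3}\ell^{2g}$, such that (a) and (b) of Proposition \ref{torsion} hold for all $(L,L')\in U\times U'$.
\end{defn}

\begin{lem}\label{separating}
All but finitely many primes are separating for $(g,k)$, and one can decide whether a given prime is separating.
\end{lem}

\begin{proof}
A proper closed subset of $J$ contains $O(\ell^{2g-2})$ points of $J[\ell]$. Indeed, let $Z_0$ be a component, of dimension $d\leq g-1$. In a fixed projective embedding choose $d$ hyperplanes through $0$ whose intersection with $[\ell]Z_0$ is finite. Their pullbacks by $[\ell]$ contain $J[\ell]$ and meet $Z_0$ in at most $\ell^{2d}\deg Z_0$ points. The first assertion now follows by applying Proposition \ref{torsion} to each of the finitely many pairs.

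For the second assertion, list the curves over $W_2(k)$ by their tricanonical models. Also list the geometric isomorphisms among them, the $\ell$-torsion line bundles on their special fibres, and the classes in $\Xi$. The maps $\Phi$ are computed by \v{C}ech cocycles from local liftings of Frobenius \cite[\S 2]{deligne-illusie}. A periodic ladder or $(\xi,1)$-ladder is a solution of finitely many polynomial equations in the entries of $w_0,\ldots,w_{r-1}$. So elimination theory over $\kbar$ decides (a) and (b) for each pair $(L,L')$, and there are finitely many choices of $U$ and $U'$.
\end{proof}

\section{Proof of Theorem \ref{local}.}\label{local section}

By Lemma \ref{separating}, testing primes in turn produces arbitrarily large separating primes. So it suffices to prove the property in the theorem for a separating prime $\ell$. Let $C,C'$ be curves over $W(k)$ with $J_\ell(C)$ isogenous to $J_\ell(C')$. Let $\Xt,\Xt'$ be their base changes to $W/p^2$, and let $U,U'$ be the corresponding sets.

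\subsection{From the isogeny to ladders.}

The mod-$\ell$ homology cover of $X$ lifts uniquely to an \'etale cover $D\to C_W$, with group $\Gamma\cong(\Z/\ell)^{2g}$. Its geometric generic fibre is the homology cover of that of $C$. Decompose
\[
M=H^1_{\mathrm{dR}}(D/W)=\bigoplus_{\chi:\Gamma\to W^\times}M_\chi .
\]
Let $L_\chi$ be the $\chi$-eigensheaf of the pushforward of $\cO_D/p$ to $X$. The map $\chi\mapsto L_\chi$ identifies the character group of $\Gamma$ with $J[\ell]$, and we index the summands by $L\in J[\ell]$. A point of the cover above $x_0$ trivializes all the $L_\chi$ at $x_0$, compatibly with products.

The rank of $M$ is $(2g-2)\ell^{2g}+2$, and $\varphi(M_L)\subseteq M_{L^p}$. For nontrivial $L$ the rank of $M_L$ is $2g-2$, the associated graded of $M_L/p$ is $V(L)$, and $M_{L^p}/p=H(L)$. By Theorems \ref{DI} and \ref{crystalline}(1), the map $V(L)\to H(L)$ induced by $\varphi/p$ and $\varphi$ is $\Phi$. The same holds for $D'$ and $M'$.

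For nontrivial $L$ put $M_{[L]}=\bigoplus_{i=0}^{r-1}M_{L^{p^i}}$. We have just seen the following.
\begin{itemize}
\item[$(*)$] Let $z:M_{[L]}\to M'_{[L']}$ send each $M_{L^{p^i}}$ to $M'_{L'^{p^i}}$, commute with $\varphi$, and send $\Fil$ into $\Fil'$. Then the associated graded of $z\bmod p$ is a periodic ladder from $L$ to $L'$. Its maps $z_i$ are the components of $z\bmod p$. In particular the ladder is nonzero if $p\nmid z$.
\end{itemize}

Put $K_0=W[1/p]$. The Galois group of $K_0$ acts trivially on the $\ell$-adic Tate modules of the abelian schemes $\Jac D$ and $\Jac D'$. So all geometric homomorphisms between their generic fibres are defined over $K_0$, and they extend over $W$. Let $R=\Hom(\Jac D',\Jac D)\otimes\Q$. The map
\[
R\otimes_\Q K_0\longrightarrow\Hom_W(M,M')[1/p]
\]
is $\Gamma\times\Gamma'$-equivariant. It is injective, as one sees by embedding $K_0$ in $\mathbb{C}$ and comparing with Betti cohomology.

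Say that $(L,L')$ is \emph{linked} if some element of $R$ has a nonzero block $M_L[1/p]\to M'_{L'}[1/p]$. By injectivity, the linked pairs correspond to the characters of $\Gamma\times\Gamma'$ occurring in $R\otimes K_0$. The representation $R$ is defined over $\Q$, so this set of characters is stable under Galois conjugation. Thus if $(L,L')$ is linked, so is $(L^c,L'^c)$ for each $c\in(\Z/\ell)^\times$.

By hypothesis some element of $R$ induces an isomorphism $M[1/p]\to M'[1/p]$. The summands indexed by $U$ account for more than half the rank of $M$, and likewise for $U'$ and $M'$. So some pair $(L,L')\in U\times U'$ is linked. Fix such a pair.

For each $c$ choose an element of $R$ linking $(L^c,L'^c)$. Keep only its blocks at the pairs $(L^{cp^i},L'^{cp^i})$, and scale the result by a power of $p$ so that it is integral and not divisible by $p$. By $(*)$ this gives a nonzero periodic ladder from $L^c$ to $L'^c$. Property (a) then gives an isomorphism $f:\Xt\to\Xt'$ with $f^*L'=L$. We write $z$ for the map constructed for $c=1$.

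\subsection{Agreement to all orders.}

The reduction of $f$ is defined over $k_1$. Use it to regard $C$ and $C'$ as two deformations of $X_{k_1}$ over $W(k_1)$. Isomorphisms of deformations are unique, because $H^0(X,T_X)=0$, and the classes obstructing them commute with extension of the residue field. So the two deformations agree modulo $p^2$. If they agree modulo every power of $p$, then $C\cong C'$ over $W$ by Grothendieck's existence theorem.

Suppose instead that they agree modulo $p^m$, with $m\geq 2$, and differ modulo $p^{m+1}$ by a nonzero class $\xi$. Then $\xi\in\Xi$. Identify the special fibres of $D$ and $D'$. This identifies $M$ with $M'$, together with $\varphi$ and the decomposition into eigenspaces, and $L$ with $L'$. From now on we work inside $M_{[L]}$. Choose a $\Gamma$-stable complement $M^-$ to $\Fil$. By Theorem \ref{crystalline}(2), $\Fil'$ is the graph of $p^m\widetilde{\xi}$, where $\widetilde{\xi}:\Fil\to M^-$ reduces to $\xi$ on each $G(L^{p^i})$.

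Let $\sigma$ be the Frobenius of $W$. Let $\lambda\in\mathfrak{o}=W(\F_{p^r})$ act on $M_{L^{p^i}}$ by $\sigma^i(\lambda)$. This action commutes with $\varphi$ and $\Gamma$ and preserves both filtrations, so we may multiply $z$ by units of $\mathfrak{o}$. By $(*)$ and (b), $z\bmod p$ is a nonzero element of $\mathfrak{o}/p$. We may therefore assume that
\[
z=1+p^jy,\qquad 1\leq j\leq m-1,
\]
with $y$ an endomorphism of $M_{[L]}$ commuting with $\varphi$ and $\Gamma$.

Write $y^+:\Fil\to\Fil$ and $y^-:\Fil\to M^-$ for the components of $y|_{\Fil}$. The inclusion $z(\Fil)\subseteq\Fil'$ says that
\[
y^-=p^{m-j}\,\widetilde{\xi}\circ(1+p^jy^+).
\]
In particular $y\bmod p$ preserves the Hodge filtration. For $u\in\Fil$ and $v\in M_{[L]}$, the relation $y\varphi=\varphi y$ gives
\begin{equation}\label{key}
y\Big(\frac{\varphi(u)}{p}\Big)\equiv\frac{\varphi(y^+u)}{p}+p^{m-j-1}\varphi(\widetilde{\xi}u)\pmod p,\qquad y\varphi(v)=\varphi(yv).
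\end{equation}

If $j<m-1$, then (\ref{key}) says that the associated graded of $y\bmod p$ is a periodic ladder from $L$ to itself, whose maps $z_i$ are the components of $y\bmod p$. By (b) we have $y\equiv\lambda\pmod p$ for some $\lambda\in\mathfrak{o}$. Replacing $z$ by $(1+p^j\lambda)^{-1}z$, we may increase $j$ by one.

So we may assume that $j=m-1$. Then (\ref{key}) says that the associated graded of $y\bmod p$ is a periodic $(\xi,1)$-ladder on $L$. This contradicts (b), and Theorem \ref{local} is proved. \qed

\section{Proof of Theorem \ref{global}.}

\begin{proof}
The completion of $\cO_K$ at $\mathfrak{p}$ is $W(k)$, where $k$ is the residue field. Take $\ell$ as in Theorem \ref{local}. If $J_\ell(C)$ and $J_\ell(C')$ are isogenous, apply that theorem to the smooth models over $W(k)$. The curves become isomorphic over an extension field of $K$. Their scheme of isomorphisms is of finite type over $K$, so they are isomorphic over $\Kbar$. The converse is clear.
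\end{proof}

\section{Proof of Theorem \ref{sturm}.}

\begin{proof}
Choose an odd unramified prime $\mathfrak{p}\notin S$, with residue field $k$. Compute a prime $\ell>2g$ which is separating for $(g,k)$. Let $S_1$ consist of $S$ and the primes above $\ell$.

The homology cover has a model over any base on which $\ell$ is invertible. Namely, pull back $[\ell]:\Jac C\to\Jac C$ along
\[
x\longmapsto\cO\big((2g-2)x\big)\otimes\omega_C^{-1}.
\]
On geometric fibres this map is a translate of $2g-2$ times the Abel--Jacobi map. As $\ell\nmid 2g-2$, the pullback is the mod-$\ell$ homology cover. The construction commutes with base change and with isomorphisms.

Let $D,D'/K$ be these models for $C,C'$. They have good reduction outside $S_1$. So the representations $\rho,\rho'$ on the $\ell$-adic Tate modules of their Jacobians are unramified outside $S_1$. Both have rank $n=(2g-2)\ell^{2g}+2$. Put $e=(\ell^{4g^2})!$. Let $T$ be the set given by Theorem \ref{faltings}(2) for $S_1$ and $N=2n^e$. Define $B_{g,K,S}$ to be the largest norm of a prime in $T$.

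Let $\mathfrak{q}\in T$. The automorphism group of a curve of genus at least $2$, in characteristic different from $\ell$, acts faithfully on the $\ell$-torsion of its Jacobian. So the set of geometric isomorphisms between the reductions of $C$ and $C'$ at $\mathfrak{q}$ has at most $\ell^{4g^2}$ elements, and by hypothesis it is nonempty. The $e$-th power of Frobenius acts trivially on this set. Hence the reductions of $D$ and $D'$ are isomorphic over the extension of degree $e$ of the residue field. Therefore
\begin{equation}\label{traces}
\tr\rho(\gamma^e)=\tr\rho'(\gamma^e)
\end{equation}
for each Frobenius element $\gamma$ above $T$.

Now $\tr\rho(\gamma^e)$ is the trace of $\rho(\gamma)^{\otimes e}$ composed with a cyclic permutation of the tensor factors. So the difference of the two sides of (\ref{traces}) is a linear function of $\tau(\gamma)$, where $\tau=\rho^{\otimes e}\oplus\rho'^{\otimes e}$. By the choice of $T$, (\ref{traces}) holds for all $\gamma\in\Gal(\Kbar/K)$.

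The image of $\rho\oplus\rho'$ is a compact $\ell$-adic Lie group, so its set of $e$-th powers contains an open subgroup. Thus $\rho$ and $\rho'$ have the same character over a finite extension of $K$. By Theorem \ref{faltings}(1), $J_\ell(C)$ and $J_\ell(C')$ are isogenous. Since $\ell$ is separating, the conclusion of Theorem \ref{global} holds for it, and $C\cong C'$ over $\Kbar$.
\end{proof}

\section{Proof of Corollary \ref{count}.}

\begin{proof}
For each prime outside $S$ of norm at most $B_{g,K,S}$, count the genus $g$ curves over its residue field. By Theorem \ref{sturm}, the product of these numbers bounds the number of $\Kbar$-isomorphism classes.

It remains to count twists. Let $K_1$ be the compositum of the Galois extensions of $K$ of degree at most $3^{4g^2}$ which are unramified at the finite primes outside $S$ and $3$. It is a computable finite extension, by Hermite--Minkowski. For each curve under consideration, the $3$-torsion of the Jacobian is rational over $K_1$. A geometric isomorphism between two such curves is determined by its effect on $3$-torsion, so it is defined over $K_1$. The automorphism groups have order at most $3^{4g^2}$. Counting cocycles, each $\Kbar$-isomorphism class contains at most $3^{4g^2[K_1:K]}$ of our curves up to $K$-isomorphism.
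\end{proof}

\renewcommand{\refname}{References.}
\end{document}
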